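\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cln}{\mathcal{N}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Partially isometric Toeplitz operators over monoids]{On partially isometric Toeplitz operators with operator-valued symbols over monoids}
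\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Sarkar proved that a partially isometric Toeplitz operator on $H^2_{\cle}(\D^n)=\ell^2(\N^n,\cle)$ factors as $M_\Gamma M_\Psi^*$ with $\Gamma,\Psi$ inner. We determine the exact scope of this theorem when $\N^n$ is replaced by an arbitrary submonoid $P$ of a group.\\
$(i)$ The factorization theorem holds over $P$ if and only if any two elements of $P$ have a unique greatest common left divisor. This covers the infinite polydisc, all lattice-ordered groups, full Fock spaces and their tensor products, and all Artin monoids.\\
$(ii)$ Suppose only that $P$ has no non-trivial units, and is commutative or satisfies a chain condition. Then a given partially isometric Toeplitz operator factors exactly when its matrix is supported on the pairs having a greatest common divisor.\\
$(iii)$ On the polydisc, in any finite or infinite number of variables, we characterize the symbols of partially isometric Toeplitz operators. This answers a question of Sarkar which Babbar and Maji had settled for matrix symbols in one variable.
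\end{abstract}

\maketitle

\section{Introduction and main results}

Metric conditions on a Toeplitz operator often force an analytic structure on its symbol. Brown and Douglas \cite{BD} showed that a non-zero partially isometric Toeplitz operator on $H^2(\D)$ is $M_\theta$ or $M_\theta^*$ for an inner function $\theta$. On $H^2(\D^n)$, Deepak--Pradhan--Sarkar \cite{DPS} found that the symbol is $\theta_1\bar\theta_2$, where the inner functions $\theta_1,\theta_2$ have no variable in common. Operator-valued symbols were treated by S.~Sarkar.

\begin{thm*}[{\cite[Theorem 1.5 and Proposition 3.3]{S}}]
The non-constant partially isometric Toeplitz operators on $H^2_\cle(\D^n)$ are the non-constant products $M_\Gamma M_\Psi^*$, where $\Gamma=\sum\Gamma_lz^l$ and $\Psi=\sum\Psi_mz^m$ are $\clb(\clf,\cle)$-valued inner functions, and $\Gamma_l\Psi_m^*=0$ whenever $z^l$ and $z^m$ share a variable.
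\end{thm*}

This is a statement about the monoid $\N^n$, where $\N=\{0,1,2,\dots\}$. Toeplitz operators have also been studied over ordered groups \cite{Murphy}, over quasi-lattice ordered groups \cite{Nica}, and on Fock spaces and their tensor products \cite{Popescu1,Popescu2}. We are therefore led to ask: \textit{over which monoids is the theorem true?}

Let $P$ be a submonoid of a group $G$ with identity $e$. For a Hilbert space $\cle$, let $\delta_m\eta\in\ell^2(P,\cle)$ be the function with value $\eta$ at $m$ and $0$ elsewhere. Define isometries $S_p$ by $S_p\delta_m\eta=\delta_{pm}\eta$. The matrix of an operator $T$ is given by $T\delta_m\eta=\sum_l\delta_lT_{l,m}\eta$. We take the Brown--Halmos identity \cite{BH} as our definition.

\begin{defn}
A bounded operator $T:\ell^2(P,\cle)\to\ell^2(P,\cle_*)$ is \textit{Toeplitz} if $S_p^*TS_p=T$ for all $p\in P$, that is, if $T_{pl,pm}=T_{l,m}$ for all $p,l,m\in P$.

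A bounded operator $M:\ell^2(P,\clf)\to\ell^2(P,\cle)$ is \textit{analytic} if $MS_p=S_pM$ for all $p$. It is then determined by the family $\Gamma=(\Gamma_l)_{l\in P}$, where $\Gamma_l=M_{l,e}$, and we write $M=M_\Gamma$. We call $\Gamma$ \textit{inner} if $M_\Gamma$ is an isometry. The ranges of such isometries are the subspaces of \textit{Beurling type}.
\end{defn}

Write $p\le q$, and say that $p$ divides $q$, if $q\in pP$. This is a partial order exactly when $P$ is \textit{pointed}, meaning that $P\cap P^{-1}=\{e\}$. The greatest common divisor of $l$ and $m$, when it exists, is denoted by $l\wedge m$. We call $P$ a \textit{gcd monoid} if it is pointed and $l\wedge m$ always exists. Only left divisors are involved in this definition. Our main result is the following.

\begin{thm}\label{main}
For a submonoid $P$ of a group, the following are equivalent.
\begin{enumerate}
\item[$(i)$] For all $\cle,\cle_*$, every partially isometric Toeplitz operator from $\ell^2(P,\cle)$ to $\ell^2(P,\cle_*)$ equals $M_\Gamma M_\Psi^*$ with $\Gamma,\Psi$ inner.
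\item[$(ii)$] Every partially isometric Toeplitz operator on $\ell^2(P)$ has a range of Beurling type.
\item[$(iii)$] $P$ is a gcd monoid.
\end{enumerate}
In this case, the partially isometric Toeplitz operators are precisely the products $M_\Gamma M_\Psi^*$ in which $\Gamma,\Psi$ are inner and
\begin{equation}\label{orth}
\Gamma_l\Psi_m^*=0\qquad\text{whenever } l\wedge m\ne e .
\end{equation}
The pair $(\Gamma,\Psi)$ is unique up to replacement by $(\Gamma U,\Psi U)$, with $U$ a constant unitary.
\end{thm}

The case $P=\N^n$ is Sarkar's theorem. No finite generation, commutativity or chain condition is assumed. Thus the theorem applies to the multiplicative monoid of positive integers, which gives the Hardy space of Dirichlet series and of the infinite polydisc \cite{HLS}. It also applies to positive cones of lattice-ordered groups, to products of free monoids, and to Artin monoids \cite{BS,Paris}.

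We follow \cite{S} in proving first that the range is of Beurling type. There this is deduced from the Beurling theorem for doubly commuting subspaces \cite{Mandrekar,SSW}, which does not extend to all gcd monoids. For example, over $P=\mathbb{Q}_{\ge0}$ the translates of the invariant subspace $\ell^2(\mathbb{Q}_{>0})$ form a chain, yet this subspace is not of Beurling type. We use instead a uniqueness principle in the spirit of M\"obius inversion.

The same method identifies the operators that still factor when $P$ is not a gcd monoid. We say that $T$ has \textit{gcd support} if $l\wedge m$ exists whenever $T_{l,m}\neq0$. We say that $P$ satisfies the \textit{chain condition} if no element has an infinite strictly increasing sequence of divisors.

\begin{thm}\label{single}
Let $P$ be pointed, and let $T$ be a partially isometric Toeplitz operator from $\ell^2(P,\cle)$ to $\ell^2(P,\cle_*)$. If $T=M_\Gamma M_\Psi^*$ with $\Gamma,\Psi$ inner, then $T$ has gcd support. The converse holds whenever $P$ is commutative or satisfies the chain condition.
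\end{thm}

Condition \eqref{orth} comes from the next result, which extends \cite[Theorem 1.3]{S}.

\begin{thm}\label{prod}
Let $P$ be a gcd monoid, and let $M_\Gamma,M_\Psi$ be analytic operators with the same domain. Then $M_\Gamma M_\Psi^*$ is Toeplitz if and only if \eqref{orth} holds. In that case its $(l,m)$ entry is $\Gamma_{d^{-1}l}\Psi_{d^{-1}m}^*$, where $d=l\wedge m$.
\end{thm}

Our last theorem concerns the polydisc itself. Question (III) of \cite{S} asks which symbols $\Phi$ make $T_\Phi$ a partial isometry. Babbar and Maji \cite{BM} answered it for $n=1$ and finite-dimensional coefficient spaces. Let $1\le n\le\infty$, where $\N^\infty$ consists of the finitely supported sequences. Let $\cle,\cle_*$ be separable, and let $\Phi\in L^\infty_{\clb(\cle,\cle_*)}(\T^n)$, so that $T_\Phi$ has entries $\hat\Phi(l-m)$. Define a matrix $K_\Phi$, indexed by $\N^n\times\N^n$, by
\[
(K_\Phi)_{l,m}=\begin{cases}\hat\Phi(l-m)&\text{if } l\wedge m=0,\\ 0&\text{otherwise.}\end{cases}
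\]
Each Fourier coefficient of $\Phi$ occupies exactly one place in $K_\Phi$. The columns of $K_\Phi$ give the functions
\[
\Phi^{[m]}\eta=\sum_{l}z^l(K_\Phi)_{l,m}\eta\in H^2_{\cle_*}(\T^n)\qquad(m\in\N^n,\ \eta\in\cle).
\]

\begin{thm}\label{symbol}
$(i)$ The operator $T_\Phi$ is a partial isometry if and only if the following two conditions hold.
\begin{enumerate}
\item[$(a)$] $\Phi(z)$ is a partial isometry for a.e.\ $z\in\T^n$.
\item[$(b)$] For all $m,m',\eta,\eta'$, the function $z\mapsto\langle(\Phi^{[m]}\eta)(z),(\Phi^{[m']}\eta')(z)\rangle$ is constant a.e.\ on $\T^n$, and the same is true with $\Phi^*$ in place of $\Phi$.
\end{enumerate}
$(ii)$ If $\cle,\cle_*$ are finite-dimensional and $\|\Phi\|_\infty\le1$, then
\[
\int_{\T^n}\|\Phi(z)\|_{HS}^2\,d\mu(z)\le\rank K_\Phi ,
\]
with equality if and only if $T_\Phi$ is a partial isometry. Here $\mu$ is normalized Haar measure and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.
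\end{thm}

For $n=1$, condition $(b)$ becomes the pair of conditions found in \cite{BM}.

Section \ref{prelim} contains the uniqueness principles, and Section \ref{products} treats products. Ranges are studied in Section \ref{ranges}. Theorems \ref{main} and \ref{single} are proved in Section \ref{partial}, and Theorem \ref{symbol} in Section \ref{symbols}. Section \ref{scalar} records the scalar consequences, and Section \ref{questions} states what is left open.

\section{Preliminaries}\label{prelim}

For $J\subseteq P$, let $Q_J$ be multiplication by the indicator function of $J$. Put $Q_p=Q_{pP}=S_pS_p^*$. A closed subspace $\clf\subseteq\ell^2(P,\cle)$ is \textit{wandering} if $S_p\clf\perp S_q\clf$ for $p\neq q$. In that case $\delta_pf\mapsto S_pf$ defines an analytic isometry on $\ell^2(P,\clf)$. Hence the subspaces of Beurling type are exactly the spaces $\bigoplus_pS_p\clf$ with $\clf$ wandering. We allow $\clf=\{0\}$.

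\begin{lemma}\label{transl}
Let $P$ be pointed. If $rl\wedge rm$ exists, then so does $l\wedge m$, and $rl\wedge rm=r(l\wedge m)$.
\end{lemma}
\begin{proof}
Since $r$ divides $rl$ and $rm$, we have $rl\wedge rm=rd$ with $d\in P$. For $p\in P$, the relation $p\le d$ is equivalent to $rp\le rd$, hence to $rp\le rl,rm$, and hence to $p\le l,m$.
\end{proof}

For a summable function $f$ and a set $J$, write $f(J)=\sum_{r\in J}f(r)$.

\begin{lemma}\label{uniq}
Let $P$ be a gcd monoid, or a pointed monoid with the chain condition. Suppose that $f\in\ell^1(P)$ is supported on the divisors of some element, and that $f(pP)=0$ for all $p\in P$. Then $f=0$.
\end{lemma}
\begin{proof}
Under the chain condition, a non-empty support would have a maximal element $p$. Then $f(p)=f(pP)=0$, which is absurd.

Now let $P$ be a gcd monoid, and let $J=p_1P\cap\dots\cap p_kP$. If $F\subseteq J$ is finite and non-empty, its greatest common divisor $d$ satisfies $F\subseteq dP\subseteq J$. Therefore
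\[
|f(J)|=|f(J)-f(dP)|\le\sum_{s\in J\setminus F}|f(s)| .
\]
It follows that $f(J)=0$. Next fix $r\in P$ and a finite set $F\subseteq rP\setminus\{r\}$. By inclusion--exclusion, $f$ sums to zero over $rP\setminus\bigcup_{q\in F}qP$. This set contains $r$ and is disjoint from $F$. Thus $|f(r)|$ is at most the sum of $|f|$ over $rP\setminus(F\cup\{r\})$, which can be made arbitrarily small.
\end{proof}

In the commutative case neither hypothesis is needed, provided that all translates in the group are used.

\begin{lemma}\label{uniqab}
Let $P$ be a pointed submonoid of an abelian group $G$. If $f\in\ell^1(G)$ and $f(gP)=0$ for all $g\in G$, then $f=0$.
\end{lemma}
\begin{proof}
The functions in question form a closed translation-invariant subspace of $\ell^1(G)$, and hence a closed ideal $I$. We use the following form of Wiener's theorem \cite[Section 7.2]{Rudin}: a closed ideal contains every $f$ whose Fourier transform vanishes near the common zero set of the transforms of its elements.

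Suppose that $I\ne0$. The complement of its zero set then contains a basic open subset of $\widehat G$. Such a set is the preimage of a non-empty open set $O\subseteq\widehat{G_0}$, for some finitely generated subgroup $G_0$. Put
\[
I_0=\{f\in\ell^1(G_0):\supp\hat f\subseteq O\}.
\]
Then $I_0\subseteq I$. Also $I_0\neq0$, since $O$ supports a non-zero smooth function. Call a submonoid $P'\subseteq P\cap G_0$ \textit{admissible} if $f(gP')=0$ for all $f\in I_0$ and $g\in G_0$. The monoid $P\cap G_0$ is admissible.

Let $P'\neq\{e\}$ be admissible. We claim that the convex cone generated by $P'$ in $G_0\otimes\R$ is not a linear subspace. Otherwise, take $p\in P'\setminus\{e\}$. The image of $p^{-1}$ is a non-negative combination of images of elements of $P'$, and the coefficients can be chosen rational. Clearing denominators and torsion gives $p^Nq=e$ with $N\geq1$ and $q\in P'$. This is impossible because $P$ is pointed, and the claim follows. Consequently, some homomorphism $\lambda:G_0\to\R$ is non-negative on $P'$ and not identically zero there.

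Let $f\in I_0$ and $g\in G_0$. As $\supp\hat f$ is compact, $e^{is\lambda}f\in I_0$ for all small real $s$. Hence
\[
h(s)=\sum_{r\in P'}f(gr)e^{is\lambda(r)}
\]
vanishes on a real interval. The function $h$ is continuous on the closed upper half-plane and holomorphic inside, so $h\equiv0$. Letting $s\to+i\infty$, we see that $P'\cap\ker\lambda$ is admissible. Its linear span has smaller dimension than that of $P'$. After finitely many steps we find that $\{e\}$ is admissible, which contradicts $I_0\ne0$.
\end{proof}

\section{Products of analytic and co-analytic operators}\label{products}

An analytic operator satisfies $M_\Psi^*\delta_m\eta=\sum_{r\le m}\delta_r\Psi^*_{r^{-1}m}\eta$. Therefore
\begin{equation}\label{entry}
\langle(M_\Gamma M_\Psi^*)_{l,m}\eta,\xi\rangle=\sum_{r\le l,\ r\le m}\langle\Gamma_{r^{-1}l}\Psi_{r^{-1}m}^*\eta,\xi\rangle ,
\end{equation}
and the sum converges absolutely by the Cauchy--Schwarz inequality.

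\begin{proof}[Proof of Theorem \ref{prod}]
Put $T=M_\Gamma M_\Psi^*$. Fix $l,m\in P$, and let $d=l\wedge m$. For $r\le d$, Lemma \ref{transl} gives $r^{-1}l\wedge r^{-1}m=r^{-1}d$. If \eqref{orth} holds, only the term $r=d$ survives in \eqref{entry}, so $T_{l,m}=\Gamma_{d^{-1}l}\Psi_{d^{-1}m}^*$. By Lemma \ref{transl}, this expression is unchanged when $(l,m)$ is replaced by $(pl,pm)$. Thus $T$ is Toeplitz.

Conversely, let $T$ be Toeplitz, and fix $\eta,\xi$. Let $f(r)$ be the summand in \eqref{entry} for $r\le d$, and let $f(r)=0$ otherwise. Put $c=\langle T_{l,m}\eta,\xi\rangle$. For $p\le d$, formula \eqref{entry} gives
\[
f(pP)=\langle T_{p^{-1}l,p^{-1}m}\eta,\xi\rangle=c,
\]
while $f(pP)=0$ for $p\not\le d$. Lemma \ref{uniq}, applied to $f-c1_{\{d\}}$, shows that $f$ is supported at $d$. If $d\neq e$, then $\langle\Gamma_l\Psi_m^*\eta,\xi\rangle=f(e)=0$.
\end{proof}

\begin{rem}
Let $P=\N^n$ with $n<\infty$. Let $\Gamma^A$ be obtained from $\Gamma$ by setting $z_j=0$ for $j\in A$. By \eqref{entry}, the operator $M_\Gamma M_\Psi^*$ depends linearly on the array $(\Gamma_l\Psi_m^*)$. Moreover,
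\[
1_{\{l\wedge m=0\}}=\prod_{j=1}^n\big(1_{\{l_j=0\}}+1_{\{m_j=0\}}-1_{\{l_j=m_j=0\}}\big).
\]
So, whenever $M_\Gamma M_\Psi^*$ is Toeplitz,
\[
M_\Gamma M_\Psi^*=\sum_{A\cup B=\{1,\dots,n\}}(-1)^{|A\cap B|}M_{\Gamma^A}M_{\Psi^B}^* .
\]
This confirms the list of terms predicted in \cite[Remark 3.2]{S} and determines their signs.
\end{rem}

\section{Toeplitz ranges of Beurling type}\label{ranges}

In this section $P$ is pointed, and $T:\ell^2(P,\cle)\to\ell^2(P,\cle_*)$ is a partially isometric Toeplitz operator. Put $\cln=\ran T$, and let
\[
C_p=S_pTT^*S_p^*
\]
be the projection onto $S_p\cln$. The first step adapts the invariance argument of \cite[Proposition 4.1]{S}; see also \cite[Lemma 3.1]{DPS}.

\begin{propn}\label{basic}
For $p\in P$ and $x\in\cln$, we have $S_px\in\cln$ and $T^*S_px=S_pT^*x$. Moreover, $C_p\le Q_p$, $C_p\le TT^*$, and
\begin{equation}\label{key}
C_pT=Q_pTQ_p .
\end{equation}
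\end{propn}
\begin{proof}
We have
\[
\|x\|=\|T^*x\|=\|S_p^*T^*S_px\|\le\|T^*S_px\|\le\|x\|,
\]
so both inequalities are equalities. The second gives $S_px\in\cln$. The first gives $T^*S_px=S_pS_p^*T^*S_px=S_pT^*x$. The two inequalities between projections are now clear. Finally, the adjoint of the identity $T^*S_pTT^*=S_pT^*$ yields $C_pT=S_pTS_p^*$, and this equals $Q_pTQ_p$ because $T=S_p^*TS_p$.
\end{proof}

We call $t=t(m,\eta)=T\delta_m\eta$ a \textit{column} of $T$. The columns span a dense subspace of $\cln$. Let $t_r=t_r(m,\eta)$ be the restriction of $t$ to the set of those $l$ for which $l\wedge m$ exists and equals $r$. Thus $t_r=0$ unless $r\le m$. If $T$ has gcd support, then
\begin{equation}\label{pieces}
t=\sum_rt_r,\qquad C_pt=\sum_{r\in pP}t_r,\qquad t_r(rm,\eta)=S_rt_e(m,\eta).
\end{equation}
The first formula is immediate, and the second follows from \eqref{key}. For the third, note that if $T_{l,m}=T_{rl,rm}$ is non-zero, then $rl\wedge rm$ exists and equals $r(l\wedge m)$ by Lemma \ref{transl}.

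\begin{lemma}\label{boole}
$(i)$ If $C_{p_1},\dots,C_{p_k}$ commute and $J=\bigcap_ip_iP$, then
\[
C_{p_1}\cdots C_{p_k}T=Q_JTQ_J .
\]
$(ii)$ Suppose that all the $C_p$ commute, and define
\[
W_r=C_r\prod_{p\not\le r}(I-C_p)
\]
as the strong limit of the finite products. Then the $W_r$ are mutually orthogonal projections, and $W_rt=t_r$ for every column $t$.
\end{lemma}
\begin{proof}
$(i)$ We use induction on $k$, the case $k=1$ being \eqref{key}. Let $t=T\delta_m\eta$. If $m\notin J$, then some $C_{p_i}$ annihilates $t$, and both sides vanish on $\delta_m\eta$. Let $m\in J$. Put $E=C_{p_1}\cdots C_{p_{k-1}}$ and $F=Q_{p_1}\cdots Q_{p_{k-1}}$. Then $Et=Ft$ and $C_{p_k}t=Q_{p_k}t$, so
\[
\|EC_{p_k}t\|^2=\langle Et,C_{p_k}t\rangle=\langle Ft,Q_{p_k}t\rangle=\|Q_Jt\|^2 .
\]
Since $EC_{p_k}$ is a subprojection of $Q_J$, we get $EC_{p_k}t=Q_Jt$.

$(ii)$ If $r\ne s$, we may assume that $s\not\le r$. Then $W_r\le I-C_s$ and $W_s\le C_s$, which gives the orthogonality. Now let $t=T\delta_m\eta$. Put $Q'_p=Q_p$ if $p\le m$, and $Q_p'=0$ otherwise. Expanding the finite products, applying $(i)$ and passing to the limit, we obtain
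\[
W_rt=Q_r'\prod_{p\not\le r}(I-Q'_p)\,t .
\]
The right side is the restriction of $t$ to those $l$ for which $r$ divides $l$ and $m$, and every common divisor of $l$ and $m$ divides $r$. This is $t_r$.
\end{proof}

The following criterion holds over every pointed monoid.

\begin{propn}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item[$(i)$] $T=M_\Gamma M_\Psi^*$ with $\Gamma,\Psi$ inner.
\item[$(ii)$] $\cln$ is of Beurling type.
\item[$(iii)$] $T$ has gcd support, and the projections $C_p$ commute.
\end{enumerate}
When these hold, $\Gamma_l\Psi_m^*$ equals $T_{l,m}$ if $l\wedge m=e$, and vanishes otherwise. The pair $(\Gamma,\Psi)$ is unique up to a common constant unitary factor on the right.
\end{propn}
\begin{proof}
If $(i)$ holds, then $\cln=\ran M_\Gamma$ because $M_\Psi^*$ is onto. Conversely, let $\cln=\ran M_\Gamma$ with $\Gamma$ inner. By Proposition \ref{basic}, $T^*M_\Gamma$ is an analytic isometry $M_\Psi$. Then $T=M_\Gamma M_\Gamma^*T=M_\Gamma M_\Psi^*$. So $(i)$ and $(ii)$ are equivalent.

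Assume $(i)$. The projections $C_p=M_\Gamma Q_pM_\Gamma^*$ commute. Since $Q_r\prod_{p\not\le r}(I-Q_p)=Q_{\{r\}}$, we have $W_r=M_\Gamma Q_{\{r\}}M_\Gamma^*$, and hence $\sum_rW_r=TT^*$. By Lemma \ref{boole}, every column satisfies $t=\sum_rt_r$. This means that $T$ has gcd support.

Assume $(iii)$. By \eqref{pieces} and Lemma \ref{boole}, every column satisfies $t=\sum_rW_rt$. Therefore $\cln=\bigoplus_r\ran W_r$, and $\ran W_r$ is the closed span of the vectors $t_r(m,\eta)$. The last formula in \eqref{pieces} gives $\ran W_r=S_r\ran W_e$, which proves $(ii)$.

Finally, the operator $W_eT=M_\Gamma Q_{\{e\}}M_\Psi^*$ has entries $\Gamma_l\Psi_m^*$, and its columns are the vectors $t_e(m,\eta)$. This gives the formula for $\Gamma_l\Psi_m^*$. The map $f\mapsto M_\Gamma\delta_ef$ is a unitary onto $\ran W_e$, a space that depends only on $T$. Together with $M_\Psi=T^*M_\Gamma$, this gives the uniqueness.
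\end{proof}

The central point is that the commutativity in $(iii)$ follows from the support condition. For quasi-lattice ordered groups, the conclusion below is Nica's covariance relation \cite{Nica} for the restrictions $S_p|_\cln$.

\begin{propn}\label{commute}
Suppose that $P$ is a gcd monoid, or satisfies the chain condition, or is commutative. If $T$ has gcd support, then $C_pC_q$ is the projection onto $S_p\cln\cap S_q\cln$ for all $p,q\in P$. In particular, the $C_p$ commute.
\end{propn}
\begin{proof}
\textit{Step 1: $t_e\in\cln$ for every column $t=T\delta_m\eta$.}

Suppose first that $P$ is a gcd monoid or satisfies the chain condition. Let $x\perp\cln$, and put $f(r)=\langle t_r,x\rangle$. The $t_r$ have disjoint supports, so $\sum_r|f(r)|\le\|t\|\|x\|$. The function $f$ is supported on the divisors of $m$, and $f(pP)=\langle C_pt,x\rangle=0$ by \eqref{pieces}. Lemma \ref{uniq} gives $f(e)=0$, as required.

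Now suppose that $P$ is commutative. We may take $G=P^{-1}P$, which is abelian. Order $G$ by declaring $g\le h$ if $h\in gP$. Every finite subset of $G$ is moved into $P$ by some element of $P$. For $l,k\in G$, put $L_{l,k}=T_{pl,pk}$, where $p\in P$ is such that $pl,pk\in P$. This does not depend on $p$. Each finite section of the matrix $L$ is a section of $T$. Hence $L$ is a contraction from $\ell^2(G,\cle)$ to $\ell^2(G,\cle_*)$. It commutes with the translations $S_g$, and $T$ is its compression.

For $g\in G$, let $Q_g$ be multiplication by $1_{gP}$ on these spaces. Then $Q_gLQ_g$ is a partial isometry with range $S_g\cln$. For $y\in S_g\cln$ we have $\|y\|=\|Q_gL^*y\|\le\|L^*y\|\le\|y\|$, and so
\begin{equation}\label{laurent}
L^*y=Q_gL^*y,\qquad LL^*y=y .
\end{equation}

If $L_{l,k}\ne0$, then $l$ and $k$ have a greatest lower bound in $G$. To see this, translate so that $l,k\in P$. Given $g\le l,k$, choose $p\in P$ with $pg\in P$. Then $pg\le pl\wedge pk=p(l\wedge k)$, and so $g\le l\wedge k$.

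We can therefore split $\tau=L\delta_m\eta$ as $\sum_{r\in G}\tau_r$, according to the greatest lower bound $r$ of $l$ and $m$. Here $\tau_e=t_e$, and
\[
\sum_{r\in gP}\tau_r=Q_gLQ_g\delta_m\eta\in S_g\cln\qquad(g\in G).
\]
By \eqref{laurent}, Lemma \ref{uniqab} applies to $r\mapsto\langle\tau_r,(I-LL^*)x\rangle$ for every $x$. Thus $LL^*t_e=t_e$.

Next, for $k\in G$ and $\eta'\in\cle$, split $\tau'=L\delta_k\eta'$ in the same way. By \eqref{laurent},
\[
\sum_{r\in gP}\langle\tau_r,\tau'\rangle
=\langle Q_gLQ_g\delta_m\eta,\,Q_gLQ_g\delta_k\eta'\rangle
=\sum_{r\in gP}\langle\tau,\tau'_r\rangle .
\]
Lemma \ref{uniqab} gives $\langle t_e,\tau'\rangle=\langle\tau,\tau_e'\rangle$, and $\tau_e'=0$ when $k\notin P$. So $L^*t_e$ is supported in $P$. Since $t_e$ is also supported in $P$, we conclude that $t_e=LL^*t_e=TL^*t_e\in\cln$.

\textit{Step 2: the projections commute.}

By Step 1 and \eqref{pieces}, $t_r\in S_r\cln$ for every column $t$ and every $r\in P$. Put $J=pP\cap qP$ and $\clk=S_p\cln\cap S_q\cln$. For $r\in J$ we have $S_r\cln\subseteq\clk$. Since $Q_JTQ_J\delta_m\eta=\sum_{r\in J}t_r(m,\eta)$, the range of $Q_JTQ_J$ lies in $\clk$. Proposition \ref{basic} gives
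\[
C_qC_pC_q=C_q(C_pT)(C_qT)^*=C_qQ_pTQ_pQ_qT^*Q_q=C_q(Q_JTQ_J)T^*Q_q .
\]
Thus $C_qC_pC_q$ has its range in $\clk$. It is self-adjoint and fixes $\clk$ pointwise, so it equals the projection $\Pi$ onto $\clk$. Finally,
\[
(C_pC_q-\Pi)^*(C_pC_q-\Pi)=C_qC_pC_q-\Pi=0 . \qedhere
\]
\end{proof}

\section{Factorization of partial isometries}\label{partial}

\begin{proof}[Proof of Theorem \ref{single}]
The first assertion is contained in Proposition \ref{criterion}. The converse follows from Propositions \ref{commute} and \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Over a gcd monoid every operator has gcd support. So Propositions \ref{commute} and \ref{criterion} give $(iii)\Rightarrow(i)$, together with \eqref{orth} and the uniqueness. Conversely, if $\Gamma,\Psi$ are inner and satisfy \eqref{orth}, then $M_\Gamma M_\Psi^*$ is a partial isometry, and it is Toeplitz by Theorem \ref{prod}. The implication $(i)\Rightarrow(ii)$ is clear. It remains to prove $(ii)\Rightarrow(iii)$.

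We first show that the group $H=P\cap P^{-1}$ is trivial. Suppose that $u\in H\setminus\{e\}$. The unitary $U\delta_m=\delta_{mu}$ on $\ell^2(P)$ commutes with every $S_p$. It is reduced by $\ell^2(H)$, and it is not scalar there. Choose a spectral projection $E$ of $U$ whose restriction to $\ell^2(H)$ is neither $0$ nor $I$. Then $E$ commutes with every $S_p$, so it is Toeplitz. By $(ii)$, $\ran E=\bigoplus_pS_p\clf$ for a wandering subspace $\clf$.

The set $P\setminus H$ is the union of the sets $pP$ with $p\notin H$. Hence the closed span of the spaces $S_p\ran E$, for $p\notin H$, equals both $E\ell^2(P\setminus H)$ and $\bigoplus_{p\notin H}S_p\clf$. Taking complements in $\ran E$, we get
\[
E\ell^2(H)=\bigoplus_{h\in H}S_h\clf .
\]
So $\clf$ contains a unit vector $f\in\ell^2(H)$. By Bessel's inequality,
\[
\|E\delta_e\|^2\ge\sum_{h\in H}|\langle\delta_e,S_hf\rangle|^2=\sum_{h\in H}|f(h^{-1})|^2=1 .
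\]
Thus $E\delta_e=\delta_e$. As $E$ commutes with every $S_p$, it follows that $E=I$, a contradiction. Hence $P$ is pointed.

Now let $l,m\in P$, and put $g=m^{-1}l$. Define $T\delta_x=\delta_{xg}$ if $xg\in P$, and $T\delta_x=0$ otherwise. This is a partial isometry. Its $(y,x)$ entry depends only on $x^{-1}y$, so it is Toeplitz. By $(ii)$ and Proposition \ref{criterion}, it has gcd support. Since $T_{l,m}=1$, the element $l\wedge m$ exists.
\end{proof}

\begin{rem}
Both test operators in this proof are compressions of operators on $\ell^2(G)$ that commute with left translations. So the equivalence of $(i)$, $(ii)$ and $(iii)$ remains true if Toeplitz operators are defined as such compressions.
\end{rem}

When only comparable pairs occur in the matrix, the factorization becomes a direct sum. This is automatic if $P$ is totally ordered. Over a free monoid, the Toeplitz operators with this property are the multi-Toeplitz operators of \cite{Popescu1}, defined by $S_a^*TS_b=\delta_{ab}T$ for generators $a,b$.

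\begin{cor}\label{split}
Let $P$ be pointed and as in Proposition \ref{commute}. Let $T:\ell^2(P,\cle)\to\ell^2(P,\cle_*)$ be a partially isometric Toeplitz operator with $T_{l,m}=0$ unless $l\le m$ or $m\le l$. Then there are orthogonal decompositions $\cle=\cle_1\oplus\cle_2$ and $\cle_*=\cle_{*1}\oplus\cle_{*2}$ for which
\[
T=M_\Theta\oplus M_\Xi^* .
\]
Here $\Theta$ is inner from $\cle_1$ to $\cle_{*1}$, and $\Xi$ is inner from $\cle_{*2}$ to $\cle_2$.
\end{cor}
\begin{proof}
The operator $T$ has gcd support. By Propositions \ref{commute} and \ref{criterion}, $T=M_\Gamma M_\Psi^*$ with $\Gamma,\Psi$ inner and $\Gamma_l\Psi_m^*=0$ for all $l,m\ne e$. Put $\clf_2=\bigcap_{l\ne e}\ker\Gamma_l$ and $\clf_1=\clf_2^\perp$. Then $\Psi_m\clf_1=0$ for $m\neq e$.

So $\Psi$ restricts to a constant unitary from $\clf_1$ onto $\cle_1:=\Psi_e\clf_1$. Likewise, $\Gamma$ restricts to a constant unitary from $\clf_2$ onto $\cle_{*2}:=\Gamma_e\clf_2$. Since isometries preserve orthogonality, $M_\Psi$ maps $\ell^2(P,\clf_2)$ into $\ell^2(P,\cle_1^\perp)$, and $M_\Gamma$ maps $\ell^2(P,\clf_1)$ into $\ell^2(P,\cle_{*2}^\perp)$. Take $\Theta=\Gamma(\Psi_e|_{\clf_1})^{-1}$ and $\Xi=\Psi(\Gamma_e|_{\clf_2})^{-1}$.
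\end{proof}

One might hope to rescue Theorem \ref{main} for other monoids by allowing the middle space to be a direct sum of spaces $\ell^2(I)$, with $I$ running over ideals of $P$. On such a sum, the range projections of the shifts commute. The next example shows that even this weaker statement fails, already for a $2\times2$ trigonometric polynomial symbol.

\begin{ex}\label{even}
Let $P=\{(a,b)\in\N^2:a+b\text{ is even}\}$, so that $\ell^2(P,\C^2)$ consists of the even functions in $H^2_{\C^2}(\D^2)$. Choose non-commuting rank-one projections $E,F$ on $\C^2$, and put
\[
\Theta(\zeta)=\zeta(E+\zeta E^\perp)(F+\zeta F^\perp),\qquad\Phi(z)=\Theta(z_1\bar z_2).
\]
Let $\Pi_d$ be the projection of $H^2_{\C^2}(\D)$ onto the polynomials of degree at most $d$. On the homogeneous polynomials of degree $d$, the operator $T_\Phi$ acts as $T^{(d)}=\Pi_dM_\Theta|_{\ran\Pi_d}$.

We have $T^{(0)}=0$. The only non-zero block of $T^{(1)}$ is $EF$, and $0<\|EF\|<1$. So $T^{(1)}$ is not a partial isometry. Let $d\ge2$. Since $\Theta$ is unitary on $\T$ and $\zeta^3\Theta^*$ is analytic, we have $I-\Pi_d\le M_\Theta M_\Theta^*$. Hence $T^{(d)}T^{(d)*}=\Pi_dM_\Theta M_\Theta^*\Pi_d$ is a projection. It follows that $T=\bigoplus_{d\text{ even}}T^{(d)}$ is a partially isometric Toeplitz operator on $\ell^2(P,\C^2)$.

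Take $p=(2,0)$ and $q=(1,1)$. Then $J=(p+P)\cap(q+P)$ is the translate by $(2,1)$ of the set of points of odd degree in $\N^2$. So $Q_JTQ_J$ has $T^{(1)}$ as a direct summand, and it is not a partial isometry. If $C_p$ and $C_q$ commuted, Lemma \ref{boole}$(i)$ would identify $Q_JTQ_J$ with the partial isometry $C_pC_qT$. Therefore they do not commute.
\end{ex}

\section{Symbols on the polydisc}\label{symbols}

We now take $P=\N^n$ with $1\le n\le\infty$, and identify $\ell^2(P,\cle)$ with $H^2_\cle(\T^n)$. Analytic operators are multiplications by bounded analytic functions, and being inner means being isometric a.e.\ on $\T^n$.

Suppose that $T_\Phi=M_\Gamma M_\Psi^*$ with $\Gamma,\Psi$ bounded and analytic. Theorem \ref{prod} gives
\begin{equation}\label{K}
(K_\Phi)_{l,m}=\Gamma_l\Psi_m^*\qquad(l,m\in\N^n).
\end{equation}
The $k$-th Fourier coefficient of $\Gamma\Psi^*$ is the weakly convergent sum $\sum_{l-m=k}\Gamma_l\Psi_m^*$. So \eqref{K} implies that $\Phi=\Gamma\Psi^*$ a.e. This last implication also holds for matrix functions $\Gamma,\Psi$ with entries in $H^2$.

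\begin{proof}[Proof of Theorem \ref{symbol}$(i)$]
Put $T=T_\Phi$. If $T$ is a partial isometry, then $T=M_\Gamma M_\Psi^*$ with $\Gamma,\Psi$ inner, by Theorem \ref{main}. So $\Phi=\Gamma\Psi^*$ satisfies $(a)$. By \eqref{K}, we have $\Phi^{[m]}\eta=\Gamma\Psi_m^*\eta$ and $(\Phi^*)^{[l]}\xi=\Psi\Gamma_l^*\xi$. This gives $(b)$.

Conversely, assume $(a)$ and $(b)$. Let $\clf$ be the closed span of the functions $\Phi^{[m]}\eta$, and let $\clg$ be that of the functions $(\Phi^*)^{[l]}\xi$. Both are wandering by $(b)$. Let $M_\Gamma$ and $M_\Psi$ be the associated analytic isometries. By \eqref{pieces}, whose first and third formulas use only the Toeplitz property,
\[
T(z^m\eta)=\sum_{r\le m}z^r\Phi^{[m-r]}\eta,\qquad
T^*(z^l\xi)=\sum_{r\le l}z^r(\Phi^*)^{[l-r]}\xi .
\]
Hence $\ran T\subseteq\ran M_\Gamma$ and $\ran T^*\subseteq\ran M_\Psi$. So $T=M_\Gamma VM_\Psi^*$, where $V=M_\Gamma^*TM_\Psi$.

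For $g\in\clg$, the second formula shows that $\langle T(z^sg),z^l\xi\rangle$ equals $\langle g,(\Phi^*)^{[l-s]}\xi\rangle$ if $s\le l$, and vanishes otherwise. Therefore $T(z^sg)=z^sTg$. This says that $M_\Gamma V=TM_\Psi$ is analytic. As $M_\Gamma$ is injective, $V$ is analytic. By symmetry $V^*$ is analytic too, so $V$ is multiplication by a constant operator $V_0$. Thus $T=M_{\Gamma V_0}M_\Psi^*$, and $\Phi=\Gamma V_0\Psi^*$ a.e. By $(a)$, the operator $V_0$ is a partial isometry, and hence so is $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symbol}$(ii)$]
The matrix $K_\Phi$ is Hilbert--Schmidt by Parseval's identity. For the inequality we may assume that $d=\rank K_\Phi$ is finite. Factoring $K_\Phi$ through $\C^d$, we obtain matrix functions $\Gamma,\Psi$ with $d$ columns and entries in $H^2$ which satisfy \eqref{K}. So $\Phi=\Gamma\Psi^*$ is a.e.\ a contraction of rank at most $d$. This gives $\|\Phi\|_{HS}^2\le d$ a.e., and the inequality follows.

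If $T_\Phi$ is a partial isometry, take its inner factors, defined on a space $\clf$. Then $\|\Phi\|^2_{HS}=\dim\clf$ a.e., and $\rank K_\Phi\le\dim\clf$ by \eqref{K}. So equality holds.

Conversely, suppose that equality holds. Then $d<\infty$, and we take $\Gamma,\Psi$ as in the first paragraph. Almost everywhere, $\Phi$ is a partial isometry of rank $d$, so $\Gamma$ and $\Psi$ are injective. Put $X=\Gamma^*\Gamma$ and $Y=\Psi^*\Psi$. The identity $\Phi\Phi^*\Phi=\Phi$ gives $YX=I$, and hence $XY=I$.

We claim that $X$ is constant. Fix $j$, and let $\cla\subseteq\C^d$ be the span of the ranges of the $\Gamma_l^*$ with $l_j\ge1$. Then $\Gamma|_{\cla^\perp}$ does not depend on $z_j$. By \eqref{K}, neither does $\Psi|_\cla$. Write $X$ and $Y$ in block form with respect to $\cla\oplus\cla^\perp$. The blocks $X_{22}$ and $Y_{11}$ are invertible and independent of $z_j$. For almost every value of the other variables, the entries of $X_{21}$ and of $Y_{21}^*$ are $H^2$ functions of $z_j$. Now
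\[
X_{21}Y_{11}+X_{22}Y_{21}=0,\qquad X_{11}Y_{11}+X_{21}^*Y_{21}=I .
\]
In the first equation, one term is analytic in $z_j$ and the other is co-analytic. Hence $X_{21}$ and $Y_{21}$ are independent of $z_j$. By the second equation, so is $X_{11}$. Thus $\hat X(k)=0$ whenever $k_j\neq0$. Since $j$ was arbitrary and $X$ is integrable, the claim follows.

The functions $\Gamma X^{-1/2}$ and $\Psi X^{1/2}$ are therefore inner, and they also satisfy \eqref{K}. By Theorem \ref{prod}, the partial isometry $M_{\Gamma X^{-1/2}}M_{\Psi X^{1/2}}^*$ has entries $\hat\Phi(l-m)$. So it equals $T_\Phi$.
\end{proof}

\section{The scalar-valued case}\label{scalar}

Taking $\cle=\cle_*=\C$ in Corollary \ref{split} gives the Brown--Douglas alternative in a much wider setting. \textit{A non-zero partially isometric Toeplitz operator over the positive cone of a totally ordered group is an analytic isometry or the adjoint of one. The same holds for multi-Toeplitz operators on a full Fock space.} The theorem of \cite{DPS} extends as follows.

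\begin{thm}
Let $P$ be a commutative gcd monoid. The non-zero partially isometric Toeplitz operators on $\ell^2(P)$ are the products $M_\gamma M_\psi^*$, where $\gamma,\psi$ are scalar and inner, and $l\wedge m=e$ whenever $\gamma_l\psi_m\neq0$.
\end{thm}
\begin{proof}
By Theorem \ref{main}, it suffices to show that a wandering subspace of $\ell^2(P)$ cannot contain two orthonormal vectors $f,g$. Take $G=P^{-1}P$ and pass to Fourier transforms on $\widehat G$. The wandering property determines all Fourier coefficients of $|\hat f|^2$, $|\hat g|^2$ and $\hat f\,\overline{\hat g}$. It gives $|\hat f|=|\hat g|=1$ and $\hat f\,\overline{\hat g}=0$ a.e., which is impossible.
\end{proof}

For the multiplicative monoid of positive integers, this says that $\gamma$ and $\psi$ are inner Dirichlet series built from disjoint sets of primes.

\section{Further questions}\label{questions}

Theorem \ref{main} and Proposition \ref{criterion} place no finiteness or commutativity restriction on the monoid. The converse in Theorem \ref{single} does, and we have not been able to remove it. It is used only in Step 1 of the proof of Proposition \ref{commute}.\vspace{1mm}

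\noindent(\textbf{I}) Does gcd support imply factorization over every pointed submonoid of a group?\vspace{1mm}

Example \ref{even} shows that operators without gcd support need a model of a different kind.\vspace{1mm}

\noindent(\textbf{II}) What are all the partially isometric Toeplitz operators over a finitely generated submonoid of $\N^n$?

\end{document}
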